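\documentclass[prb,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\kT}{k_{\rm B}T}
\newcommand{\gd}{\operatorname{gd}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}
\title{Chemical potential in disordered organic materials:\\
an explicit formula with a uniform error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Models of organic light emitting diodes and transistors need the chemical potential as a function of the carrier concentration. For Gaussian disorder, the existing explicit approximations are tied to particular regimes and their errors are not controlled. Here we write the chemical potential as a sum of arctangents whose arguments are linear in the concentration. We prove that the error of the sum is exponentially small in the inverse of a freely chosen step, with the same bound for every concentration, temperature and strength of disorder. For disorder up to $6\kT$ and $10^{-6}$ to $1/2$ carriers per site, 34 terms guarantee an error below $10^{-2}\kT$, and 71 terms an error below $10^{-4}\kT$. Differentiation gives the generalized Einstein relation as a rational function of the concentration, with a uniform bound on its relative error.
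\end{abstract}

\maketitle

Organic light emitting diodes, field-effect transistors and solar cells conduct by hopping between localized states, whose energies are usually taken to be Gaussian distributed.\cite{Baessler} Both the mobility\cite{Coehoorn,Pasveer} and the diffusion coefficient\cite{Roichman} depend on how far these states are filled. A device model therefore has to convert the carrier concentration into the chemical potential at every point of the device. The opposite conversion, given by the Gauss-Fermi or logistic-normal integral, is well understood. There are quadratures with error bounds,\cite{Crouch} exact series,\cite{Pirjol,Selvaggi} and finite sums with certified accuracy.\cite{Li} All of them must be inverted by iteration. Sharma and Sheinman\cite{Sharma} obtained an explicit inverse from a saddle point approximation, with a separate expression in each of three regimes. The approximation of Paasch and Scheinert\cite{Paasch} can also be inverted explicitly in the degenerate regime. We show below that the error of each of these two formulas becomes arbitrarily large, in units of the thermal energy, as the disorder grows. The aim of this paper is an explicit formula that holds across the regimes and whose error is provably below any prescribed fraction of the thermal energy.

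Let $\sigma$ be the width of the density of states (DOS), $\mu$ the chemical potential measured from its center, and $0<p<1$ the number of carriers per site. We measure energies in units of $\kT$ and put $s=\sigma/\kT$ and $\eta=\mu/\kT$. The normalized DOS and the occupation function are
\begin{equation}
\rho(E)=\frac{e^{-E^2/2s^2}}{\sqrt{2\pi}\,s},\qquad f(u)=\frac{1}{1+e^{-u}} .
\end{equation}
With $\langle\cdots\rangle$ denoting the average over $\rho$, the equation to be solved for $\eta$ is
\begin{equation}
G(\eta)=p,\qquad G(z)=\langle f(z-E)\rangle .
\label{TheEq}
\end{equation}
On the real axis $G$ increases strictly from 0 to 1, so the solution is unique.

Roots of equations of this kind can be expressed by contour integrals. Leonard\cite{Leonard} inverted the fugacity-density relation of ideal quantum gases in this way, and Burniston and Siewert\cite{Burniston} treated a broad class of transcendental equations. Recently Schadner\cite{Schadner} gave a general representation of quantile functions in which one contour serves all probability levels, and left open the quadrature error near extreme levels. Extreme levels are precisely where a diode operates, with $p\sim10^{-5}$ to $10^{-4}$.\cite{Tanase} Our starting point, Eq.~\eqref{Exact} below, is a representation of this known type. What is new, to our knowledge, is that it yields a finite formula with an error bound uniform in $p$ and $s$.

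We first continue $G$ to complex $z=x+i\theta$. For $|\theta|<\pi$,
\begin{equation}
f(u+i\theta)=\frac{e^u+e^{i\theta}}{2(\cosh u+\cos\theta)} ,
\label{fComplex}
\end{equation}
and $|f(u+i\theta)|\le f(u)/\cos(\theta/2)$. Hence $G$ is analytic in this strip. Since also $1-f(z)=f(-z)$, it tends to 0 as $x\to-\infty$ and to 1 as $x\to\infty$, uniformly for $|\theta|\le\pi/2$. For $0<\theta<\pi$ we have $\Imag G>0$, so the principal logarithm $F=\ln[-i(G-p)]$ is analytic there. Its imaginary part is the phase
\begin{equation}
\psi(z)=\arctan\frac{p-\Real G(z)}{\Imag G(z)} .
\label{Phase}
\end{equation}
As $\theta\to0^+$, the phase tends to $\pi/2$ for $x<\eta$ and to $-\pi/2$ for $x>\eta$. Its integral over $-X<x<X$, with $X>|\eta|$, therefore tends to $\pi\eta$. We apply Cauchy's theorem to $F$ on the rectangle $|x|\le X$, $\theta_0\le\theta\le\pi/2$, take the imaginary part and let $\theta_0\to0^+$. This gives
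\begin{multline}
\int_{-X}^{X}\psi(x+i\pi/2)\,dx-\pi\eta\\
=\int_0^{\pi/2}\ln\left|\frac{G(X+i\theta)-p}{G(-X+i\theta)-p}\right|d\theta .
\end{multline}
The right-hand side tends to $(\pi/2)\ln[(1-p)/p]$, so that
\begin{equation}
\eta=\frac12\ln\frac{p}{1-p}+\frac1\pi\lim_{X\to\infty}\int_{-X}^{X}\psi(x+i\pi/2)\,dx .
\label{Exact}
\end{equation}

On this line the phase is simple. By Eq.~\eqref{fComplex}, $G(x+i\pi/2)=A(x)+iB(x)$ with
\begin{equation}
A=\langle f(2x-2E)\rangle,\qquad B=\left\langle\frac{1}{2\cosh(x-E)}\right\rangle .
\end{equation}
Thus $A$ is the carrier concentration at half the temperature. We define
\begin{equation}
K(x)=\int_{-\infty}^{\infty}\frac{e^{(xu-u^2/2)/s^2}}{\cosh u}\,du,\quad
C(x)=\frac{K(x+s^2)}{K(x)} .
\label{KC}
\end{equation}
The substitution $u=x-E$ shows that $A/B=C(x)$ and $(1-A)/B=C(-x)$. Therefore $\tan\psi=pC(-x)-(1-p)C(x)$.

We now sample the integral in Eq.~\eqref{Exact} with a step $\Delta>0$, and replace $\psi$ by its limits $\pm\pi/2$ outside the range $-n_-\Delta\le x\le n_+\Delta$. With $C_j=C(j\Delta)$, the result is
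\begin{widetext}
\begin{equation}
\frac{\tilde\mu}{\kT}=\tilde\eta=\frac12\ln\frac{p}{1-p}+\frac{(n_+-n_-)\Delta}{2}
+\frac{\Delta}{\pi}\sum_{j=-n_-}^{n_+}\arctan\left[p\,C_{-j}-(1-p)\,C_j\right].
\label{Main}
\end{equation}
\end{widetext}
The coefficients do not depend on $p$. They are computed once for a given $\sigma/\kT$, from elementary sums given below. To state the accuracy of Eq.~\eqref{Main}, we introduce
\begin{equation}
\delta=\frac{4}{e^{\pi^2/\Delta}-1},\quad
r=e^{s^2/2}\max\left\{\frac{e^{-n_-\Delta}}{p},\frac{e^{-n_+\Delta}}{1-p}\right\}.
\label{deltar}
\end{equation}
For every $s>0$, $0<p<1$ and $\Delta>0$, and all integers $n_\pm\ge0$ for which $r\le1/5$,
\begin{equation}
\frac{|\tilde\mu-\mu|}{\kT}\le\frac{\Delta\,\delta}{2\pi}+\frac r2 .
\label{MuBound}
\end{equation}
Equations~\eqref{Main} and \eqref{MuBound} are our main result. The first term of the bound contains no physical parameter, and the second falls exponentially with the number of terms kept. In particular, the bound is as good at the crossover between regimes as anywhere else. Table~\ref{Tab} lists some of its values. Before proving it, we relate Eq.~\eqref{Main} to the three regimes of Ref.~\onlinecite{Sharma}.

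\begin{table}[b]
\caption{Guaranteed accuracy for $10^{-6}\le p\le1/2$. The entries are values of the bounds \eqref{MuBound} and \eqref{GammaBound}, rounded up. The last two columns give the number of terms, $n=n_-+n_++1$, that suffices for the stated $r$.}
\label{Tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\Delta$ & $r$ & $|\tilde\mu-\mu|/\kT$ & $|\tilde\gamma/\gamma-1|$ & $s\le4$ & $s\le6$\\
\hline
$2$ & $10^{-3}$ & $9.8\times10^{-3}$ & $3.0\times10^{-2}$ & 24 & 34\\
$1$ & $10^{-4}$ & $8.3\times10^{-5}$ & $2.6\times10^{-4}$ & 51 & 71\\
$1/2$ & $10^{-10}$ & $9.1\times10^{-10}$ & $1.1\times10^{-8}$ & 155 & 195
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph{Non-degenerate regime:}
The number of terms needed grows as $\ln(1/p)$, but at very small $p$ the Boltzmann approximation\cite{Coehoorn} can take over. Let $\lambda=e^{\eta+s^2/2}$. Writing $f(u)=e^u/(1+e^u)$ and completing the square gives $p=\lambda\langle(1+e^{\eta+s^2-E})^{-1}\rangle$. The average is at most 1, and by Jensen's inequality it is at least $(1+\lambda e^{s^2})^{-1}$. For $\omega=pe^{s^2}<1$ this means $p\le\lambda\le p/(1-\omega)$, or
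\begin{equation}
0\le\eta-\left(\ln p-\frac{s^2}{2}\right)\le-\ln(1-\omega).
\label{Boltzmann}
\end{equation}

\paragraph{Degenerate regime:}
At strong disorder a short expression is available, against which the earlier formulas can be tested. Let $\Phi$ be the standard normal distribution function, $y=\Phi^{-1}(p)$ and $b=\Phi'(y)/(sp)$. For $b<1$ we define
\begin{equation}
\eta_d=sy-\frac{\kappa}{b},\qquad \kappa=\ln\frac{\pi b}{\sin\pi b}.
\end{equation}
This is the known result for an exponential DOS,\cite{Vissenberg} with the slope $b$ taken at the zero-temperature Fermi level. If $s^2b(1-b)\ge4$, then
\begin{equation}
0\le\eta-\eta_d\le\frac{6}{s^2b(1-b)^2}.
\label{Degenerate}
\end{equation}

To prove this, let $\xi$ be a random variable with distribution function $f$. Then $G(x)$ is the mean of $\Phi[(x+\xi)/s]$, and the mean of $e^{b\xi}$ is $e^{\kappa}$. We expand $\ln\Phi$ about $y$ and use $-1<(\ln\Phi)''<0$. The upper limit gives $G(\eta_d)\le p$, which is the first inequality. For the lower limit we apply Jensen's inequality with the weight $e^{b\xi-\kappa}$, under which $\xi$ has mean $\kappa'(b)$ and variance $\kappa''(b)$. This gives
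\begin{equation}
\ln\frac{G(\eta_d+d)}{p}\ge bd-\frac{(d+\kappa'-\kappa/b)^2+\kappa''}{2s^2}.
\end{equation}
From $\kappa=\sum_{k\ge1}\zeta(2k)b^{2k}/k$ and $\zeta(2k)\le2k/(2k-1)$ we find $0\le\kappa'-\kappa/b\le2b/(1-b^2)\le1/(1-b)$. Also $\kappa''=\sum_{k\ne0}(k-b)^{-2}\le\pi^2/[3(1-b)^2]$. The right-hand side is thus at least $bd-d^2/s^2-3/[s^2(1-b)^2]$. Under the stated condition this is nonnegative at $d=6/[s^2b(1-b)^2]$, which proves Eq.~\eqref{Degenerate}.

The degenerate formula of Ref.~\onlinecite{Sharma} is $-s\sqrt{W/2}+\ln(s\sqrt{2/W}-1)$, where $W$ is the Lambert function of $2/(s^2p^4)$. At fixed $p<1/2$ and $s\to\infty$ it equals $2\ln(sp)-p^{-2}+o(1)$. Equation~\eqref{Degenerate} gives instead $\eta=sy+O(1/s)$, so the error of that formula grows linearly with $s$.

The degenerate branch of Ref.~\onlinecite{Paasch} inverts to $sy/H$, where $\Phi(-sH)=e^{-s^2/2}/2$. The Gaussian tail gives $1/H=1+s^{-2}\ln s+O(s^{-2})$. At $y=-s/2$ we have $b\to1/2$, and Eq.~\eqref{Degenerate} gives $\eta=-s^2/2+O(1)$. The error of this branch is therefore $\frac12\ln s+O(1)$. It grows much more slowly, but it is also unbounded.

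\paragraph{Saturated regime:}
The DOS is symmetric, so $\eta(1-p)=-\eta(p)$. Equation~\eqref{Main} with $n_+=n_-$ has the same symmetry. Close to $p=1$, Eq.~\eqref{Boltzmann} applies to the empty sites and gives $\eta\simeq s^2/2-\ln(1-p)$.

These results cover all concentrations with a fixed number of terms. Given $0<\epsilon\le0.1$, choose $p_0=\epsilon e^{-s^2}/2$ and
\begin{equation}
\Delta=\frac{\pi^2}{\ln(1+8/\epsilon)},\quad
n_\pm=\left\lceil\frac{3s^2/2+\ln(2/\epsilon^2)}{\Delta}\right\rceil .
\label{Choice}
\end{equation}
For $p_0\le p\le1-p_0$ we then have $\delta=\epsilon/2$ and $r\le\epsilon$. Using Eq.~\eqref{Main} in this interval and the two Boltzmann forms outside it, the error is at most $\epsilon\,\kT$ for every $0<p<1$.

A transport model also requires the ratio $\gamma$ of the diffusion coefficient to the mobility. In equilibrium it obeys the generalized Einstein relation\cite{Roichman} $\gamma=(p/q)\,\partial\mu/\partial p$, with $q$ the elementary charge. Differentiating Eq.~\eqref{Main} gives a rational function of $p$,
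\begin{widetext}
\begin{equation}
\tilde\gamma=\frac{\kT}{q}\left\{\frac{1}{2(1-p)}+\frac{p\Delta}{\pi}\sum_{j=-n_-}^{n_+}
\frac{C_j+C_{-j}}{1+\left[p\,C_{-j}-(1-p)\,C_j\right]^2}\right\}.
\label{Gamma}
\end{equation}
\end{widetext}
Every term is positive, so $\tilde\mu$ increases strictly with $p$ and the diffusion coefficient is never negative. Under the same conditions as Eq.~\eqref{MuBound},
\begin{equation}
\left|\frac{\tilde\gamma}{\gamma}-1\right|\le\delta+\frac r2 .
\label{GammaBound}
\end{equation}
We write $\Gamma=q\gamma/\kT=p/G'(\eta)$. Since $G'(\eta)=p-\langle f^2\rangle$ and $\langle f^2\rangle\ge p^2$, we have $\Gamma\ge1/(1-p)$. In the non-degenerate regime $\langle f^2\rangle\le\lambda^2e^{s^2}$, so $0\le1-1/\Gamma\le\omega/(1-\omega)^2$. The choice \eqref{Choice} therefore also gives $\gamma$ with relative error at most $\epsilon$ for all $p$.

We now prove Eqs.~\eqref{MuBound} and \eqref{GammaBound}. The errors come from the finite step and from the omitted terms. After treating these, we bound the effect of inexact coefficients.

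\paragraph{Finite step:}
The usual estimate for the trapezoidal rule involves the size of the integrand in a complex strip, which here depends on $p$ and $s$. We use positivity instead. By the Herglotz theorem,\cite{Axler} every nonnegative harmonic function in the upper half plane has the form $c\Imag w+\int\Imag w\,|w-a|^{-2}\,dm(a)$, where $c\ge0$ and $m$ is a nonnegative measure on the real line. Let $v$ be nonnegative and harmonic in the strip $0<\theta<\pi$, with a finite integral $V$ along the line $\theta=\pi/2$. The map $w=e^z$ takes the strip to the half plane and the line to $w=ie^x$. There the first term is $ce^x$, and an atom of $m$ at $a=0$ gives a multiple of $e^{-x}$. Both are absent because $V$ is finite. For $a\neq0$ the kernel is $[2|a|\cosh(x-\ln|a|)]^{-1}$. Hence
\begin{equation}
v(x+i\pi/2)=\int\frac{d\nu(t)}{\pi\cosh(x-t)},\qquad\int d\nu=V,
\label{Mixture}
\end{equation}
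for a nonnegative measure $\nu$.

It is therefore enough to know the quadrature error for one hyperbolic secant. Its Fourier transform is $\pi/\cosh(\pi k/2)$, and Poisson summation gives
\begin{gather}
\frac{\Delta}{\pi}\sum_{j=-\infty}^{\infty}\frac{1}{\cosh(t-j\Delta)}=1+R'(t),\label{Poisson}\\
R(t)=\frac{\Delta}{\pi}\sum_{m=1}^{\infty}\frac{\sin(2\pi mt/\Delta)}{m\cosh(\pi^2m/\Delta)} .
\end{gather}
Using $1/\cosh x\le2e^{-x}$ we obtain, for all $t$,
\begin{equation}
|R(t)|\le\frac{\Delta\,\delta}{2\pi},\qquad|R'(t)|\le\delta .
\label{Rbound}
\end{equation}

For the chemical potential we take the harmonic function $v=-\pi^{-1}\partial_x\psi$. We must show that it is nonnegative in the whole strip. By Eqs.~\eqref{fComplex} and \eqref{Phase}, $-\tan\psi$ is the mean of
\begin{equation}
h(u)=\frac{(1-p)e^u-pe^{-u}+(1-2p)\cos\theta}{\sin\theta}
\end{equation}
with a weight proportional to $\rho(x-u)/(\cosh u+\cos\theta)$. The $x$ derivative of this mean is the covariance of $u$ and $h(u)$, divided by $s^2$. It is positive because $h$ is increasing. Thus $v>0$. On the line $\theta=\pi/2$ the phase falls from $\pi/2$ to $-\pi/2$, so $V=1$. Integrating Eq.~\eqref{Mixture} gives
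\begin{equation}
\psi(x+i\pi/2)=\int\gd(t-x)\,d\nu(t),
\end{equation}
where $\gd u=\arctan(\sinh u)$. All dependence on $p$ and $s$ is now contained in the probability measure $\nu$.

Take $n_\pm=J$ and $X=(J+\frac12)\Delta$. The sum in Eq.~\eqref{Main} and the integral in Eq.~\eqref{Exact}, with their prefactors, differ by $\int R_J\,d\nu$, where
\begin{equation}
R_J(t)=\frac{\Delta}{\pi}\sum_{|j|\le J}\gd(t-j\Delta)-\frac1\pi\int_{-X}^{X}\gd(t-x)\,dx .
\end{equation}
We have $R_J(0)=0$ because $\gd$ is odd. By Eq.~\eqref{Poisson}, $R_J'\to R'$ uniformly on bounded intervals, and so $R_J\to R$. Moreover $|R_J|\le\Delta$, since $\gd$ is monotone with total variation $\pi$. By dominated convergence, the limit $\tilde\eta_\infty$ of Eq.~\eqref{Main} as $J\to\infty$ satisfies
\begin{equation}
\tilde\eta_\infty-\eta=\int R(t)\,d\nu(t).
\label{ErrorIdentity}
\end{equation}
With Eq.~\eqref{Rbound}, this gives the first term of Eq.~\eqref{MuBound}. The bound is nearly attained. Without disorder, $\psi=[\gd(\eta-x)+\gd(-x)]/2$ on the line, and the error is $R(\eta)/2$. For small $\Delta$ and $\eta=\Delta/4$, this is asymptotically half of the bound.

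For the Einstein relation we take $v=\partial_p\psi=\Imag G/|G-p|^2$, which is also positive and harmonic. For $p$ in a compact subset of $(0,1)$, $|G-p|$ is bounded away from zero on the line $\theta=\pi/2$. There $v$ is at most a constant times $B(x)$, which is integrable. We may therefore differentiate Eq.~\eqref{Exact} under the integral, obtaining $\Gamma=1/[2(1-p)]+pV/\pi$. The infinite sum in Eq.~\eqref{Gamma} replaces $V$ by $\Delta\sum_jv(j\Delta+i\pi/2)$. By Eqs.~\eqref{Mixture} and \eqref{Poisson} this equals $\int(1+R')\,d\nu$, which differs from $V$ by at most $\delta V$. This gives the first term of Eq.~\eqref{GammaBound}.

\paragraph{Omitted terms:}
Since $|f(u+i\pi/2)|\le e^u$, on the line we have $|G|\le e^{x+s^2/2}$, and likewise $|1-G|\le e^{-x+s^2/2}$. Let $r_k=re^{-k\Delta}$ for $k\ge1$, so that $\Delta\sum_kr_k\le r$. Write $\psi_j=\psi(j\Delta+i\pi/2)$.

At $j=-n_--k$ we have $|G|\le pr_k$, and so $0\le\pi/2-\psi_j=|\arg(p-G)|\le\arcsin r_k\le\pi r_k/2$. At $j=n_++k$ we have $|1-G|\le(1-p)r_k$, and in the same way $0\le\pi/2+\psi_j\le\pi r_k/2$. Now
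\begin{equation}
\tilde\eta_\infty-\tilde\eta=\frac{\Delta}{\pi}\Bigl[\sum_{j>n_+}\Bigl(\frac\pi2+\psi_j\Bigr)-\!\!\sum_{j<-n_-}\!\!\Bigl(\frac\pi2-\psi_j\Bigr)\Bigr].
\end{equation}
Both contributions lie between 0 and $r/2$, and they enter with opposite signs. This completes the proof of Eq.~\eqref{MuBound}.

At the same two nodes, $p\Imag G/|G-p|^2$ is at most $r_k/(1-r)^2$ and $pr_k/[(1-p)(1-r)^2]$, respectively. The omitted part of $\Gamma$ is thus at most $r/[\pi(1-r)^2(1-p)]$. Since $\Gamma\ge1/(1-p)$, this is less than $r\Gamma/2$ for $r\le1/5$. This completes the proof of Eq.~\eqref{GammaBound}.

\paragraph{Coefficients:}
Any of the methods of Refs.~\onlinecite{Crouch,Pirjol,Selvaggi} can supply the $C_j$. For completeness we give an elementary one, the trapezoidal rule that underlies Ref.~\onlinecite{Crouch}. Let $g(u)$ be the integrand of $K(x)$ in Eq.~\eqref{KC}. With $d_0=\min(1,s)$, $L\ge1$ and $\tau=d_0/L$, we use
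\begin{equation}
K(x)\simeq\tau\sum_{l}g(l\tau).
\end{equation}
Suppose a function is analytic and decays uniformly in the strip $|\Imag u|<d_0$, and its absolute integral along each horizontal line is at most $M$. Then the error of this rule is at most $2M/(e^{2\pi d_0/\tau}-1)$.\cite{Trefethen} Here $|g(u+it)|\le g(u)e^{t^2/2s^2}/\cos t$, so we can take $M=Ke^{1/2}/\cos1$. The relative error is below $6.2\,e^{-2\pi L}$ for all $x$ and $s$.

The sum can be cut off as follows. The maximum $u_*$ of $g$ satisfies $|u_*-x|\le s^2$, and $s^{-2}\le-(\ln g)''\le1+s^{-2}$. With $S=\sqrt{1+s^2}$, this gives $g(u)\le g(u_*)e^{-(u-u_*)^2/2s^2}$ and $K\ge\sqrt{2\pi}\,s\,g(u_*)/S$. Dropping the terms with $|l\tau-x|>s^2+\tau+\ell s$ therefore adds a relative error of at most $2S\Phi(-\ell)\le Se^{-\ell^2/2}$, for any $\ell>0$.

Suppose now that every $\ln C_j$ is in error by at most $\chi\le0.2$. The function $C$ is increasing, because $\ln K$ is convex. Also $C(0)=1/\langle1/\cosh E\rangle\le S$, because $\cosh E\le e^{E^2/2}$. So one of $C_j$ and $C_{-j}$ is at most $S$. If $Y$ is the argument of the $j$th arctangent, then
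\begin{equation}
pC_{-j}+(1-p)C_j\le|Y|+2e^{\chi}S ,
\end{equation}
and this remains true while the $\ln C_j$ move linearly from the exact to the computed values. Along this path the arctangent changes by at most $\chi(\frac12+2e^\chi S)\le3\chi S$. The logarithm of the $j$th term of Eq.~\eqref{Gamma} changes by at most $\chi(3+2e^\chi S)\le6\chi S$. In total, $\tilde\eta$ changes by at most $\chi Sn\Delta$ and $\ln\tilde\gamma$ by at most $6\chi S$. For the first two rows of Table~\ref{Tab}, the choice $L=4$, $\ell=7$ adds less than $10^{-6}\kT$ to the error of $\tilde\mu$.

The Gaussian form of the DOS was used sparingly in the argument for the finite step. If the arguments of the arctangents are written as $(p-A)/B$, then Eq.~\eqref{Exact} and the bound $\delta$ for the infinite sum in Eq.~\eqref{Gamma} hold for any normalized DOS. Equation~\eqref{ErrorIdentity} requires in addition that the mean of $h$ be nondecreasing in $x$. This is true whenever $\ln\rho$ is concave, because $\rho(x_2-u)/\rho(x_1-u)$ is then nondecreasing in $u$ for $x_2>x_1$. The bound $\Delta\delta/2\pi$ thus holds unchanged for every log-concave DOS, including exponential tails.

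In conclusion, we have expressed the chemical potential and the generalized Einstein relation of a material with Gaussian disorder as explicit functions of the carrier concentration, Eqs.~\eqref{Main} and \eqref{Gamma}. They contain no fitted constants and require no iteration. Their errors are bounded rigorously and can be made arbitrarily small, simultaneously for all concentrations. The price is a longer expression than the earlier approximations, with a number of terms that grows as $(\sigma/\kT)^2$. For the disorder and concentrations typical of organic devices, a few dozen terms give the chemical potential to within one percent of the thermal energy.

\begin{thebibliography}{99}
\bibitem{Baessler} H. B\"assler, Phys. Status Solidi B \textbf{175}, 15 (1993).
\bibitem{Coehoorn} R. Coehoorn, W. F. Pasveer, P. A. Bobbert, and M. A. J. Michels, Phys. Rev. B \textbf{72}, 155206 (2005).
\bibitem{Pasveer} W. F. Pasveer \textit{et al.}, Phys. Rev. Lett. \textbf{94}, 206601 (2005).
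\bibitem{Roichman} Y. Roichman and N. Tessler, Appl. Phys. Lett. \textbf{80}, 1948 (2002).
\bibitem{Crouch} E. A. C. Crouch and D. Spiegelman, J. Am. Stat. Assoc. \textbf{85}, 464 (1990).
\bibitem{Pirjol} D. Pirjol, J. Comput. Appl. Math. \textbf{237}, 460 (2013); arXiv:2607.07889 (2026).
\bibitem{Selvaggi} J. P. Selvaggi, J. Comput. Electron. \textbf{17}, 61 (2018).
\bibitem{Li} R. Li, \textit{Certified minimax normal-scale mixtures for the logistic-normal integral}, arXiv:2611.32270 (2026).
\bibitem{Sharma} A. Sharma and M. Sheinman, arXiv:1206.4890 (2012), the version quoted here; see also J. Phys. D \textbf{46}, 125106 (2013).
\bibitem{Paasch} G. Paasch and S. Scheinert, J. Appl. Phys. \textbf{107}, 104501 (2010).
\bibitem{Leonard} A. Leonard, Phys. Rev. \textbf{175}, 221 (1968).
\bibitem{Burniston} E. E. Burniston and C. E. Siewert, Proc. Cambridge Philos. Soc. \textbf{73}, 111 (1973).
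\bibitem{Schadner} W. Schadner, \textit{A general technique for explicit quantile representations}, arXiv:2611.06459 (2026).
\bibitem{Tanase} C. Tanase, E. J. Meijer, P. W. M. Blom, and D. M. de Leeuw, Phys. Rev. Lett. \textbf{91}, 216601 (2003).
\bibitem{Vissenberg} M. C. J. M. Vissenberg and M. Matters, Phys. Rev. B \textbf{57}, 12964 (1998).
\bibitem{Axler} S. Axler, P. Bourdon, and W. Ramey, \textit{Harmonic Function Theory}, 2nd ed. (Springer, New York, 2001), Chap.~7.
\bibitem{Trefethen} L. N. Trefethen and J. A. C. Weideman, SIAM Rev. \textbf{56}, 385 (2014), Theorem 5.1.
\end{thebibliography}
\end{document}
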